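\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\numberwithin{equation}{section}

\newtheorem{prop}{Proposition}[section]
\newtheorem{theo}[prop]{Theorem}
\newtheorem{lemm}[prop]{Lemma}
\newtheorem{rema}[prop]{Remark}
\newtheorem{ques}[prop]{Question}
\newtheorem*{thea}{Theorem A}
\newtheorem*{theob}{Theorem B}

\newcommand{\R}{\mathbb{R}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\osc}{\operatorname{osc}}
\newcommand{\dist}{\operatorname{dist}}

\title[Exterior problem for the special Lagrangian equation]{Solvability of the exterior Dirichlet problem for the special Lagrangian equation in every phase}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We describe, for every phase, the set of asymptotic constants for which the exterior Dirichlet problem for the special Lagrangian equation is solvable. For critical and supercritical phases and $C^2$ data it is a closed half-line. For subcritical phases it is a compact interval, which may be empty. We locate its end points up to an error independent of the boundary data, give a solvability condition with sharp constant for data of small oscillation, and show that generic continuous data admit no asymptotically quadratic solution.
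\end{abstract}

\maketitle

\section{Introduction}

A theorem of Yuan \cite{Y} asserts that every entire solution of the special Lagrangian equation
\begin{align}\label{sl}
F(D^2u):=\sum_{i=1}^n\arctan\lambda_i(D^2u)=\Theta
\end{align}
is a quadratic polynomial when $|\Theta|>\Theta_0:=(n-2)\pi/2$. The phase $\Theta\in(-n\pi/2,n\pi/2)$ is called supercritical, critical or subcritical according as $|\Theta|$ is greater than, equal to or less than $\Theta_0$.

Equation \eqref{sl} was introduced by Harvey and Lawson \cite{HL1}, who later solved its Dirichlet problem in the viscosity sense on bounded uniformly convex domains, for all phases and all continuous data \cite{HL2}. Viscosity solutions are analytic if $|\Theta|\ge\Theta_0$, by Wang and Yuan \cite{WY}. For subcritical phases the level set of $F$ is not convex and solutions may be singular, see for instance Mooney and Savin \cite{MS}. Li, Li and Yuan \cite{LLY} proved that, for $n\geq3$ and supercritical phases, solutions in exterior domains are asymptotic to quadratic polynomials. This leads to the following problem.

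Let $n\ge3$, let $D\subset\R^n$ be a smooth, bounded, uniformly convex domain, and let $\Omega=\R^n\setminus\bar D$. Let $\mathcal A_\Theta$ be the set of symmetric matrices $A$ with $F(A)=\Theta$. Given $A\in\mathcal A_\Theta$, $b\in\R^n$, $c\in\R$ and $\varphi\in C^0(\partial D)$, put
\begin{align*}
Q(x)=\tfrac12x'Ax+b\cdot x,\qquad \psi=\varphi-Q\quad\text{on }\partial D,
\end{align*}
and look for $u\in C^0(\bar\Omega)$ with
\begin{align}\label{P}
\begin{cases}
F(D^2u)=\Theta\quad\text{in }\Omega,\\
u=\varphi\quad\text{on }\partial D,\\
\lim_{|x|\to\infty}(u-Q)(x)=c.
\end{cases}
\end{align}

For the Monge-Amp\`ere equation, Caffarelli and Li \cite{CL} solved the corresponding problem for large $c$. Wang and Bao \cite{WB} found the exact range of $c$ for radial solutions, and Li and Lu \cite{LL} did so in general.

\begin{thea}[\cite{CL,LL}]
Let $\varphi\in C^2(\partial D)$, $b\in\R^n$, and let $A$ be positive definite with $\det A=1$. There is $C_*\in\R$ such that $\det D^2u=1$ has a locally convex solution in $\Omega$ satisfying the last two lines of \eqref{P} if and only if $c\ge C_*$.
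\end{thea}

Problem \eqref{P} was first studied by Z.~Li \cite{Li}, for critical and supercritical phases and under restrictions on $A$. These restrictions were recently removed by Lei and Li \cite{LeL}. We call $\varphi$ \emph{semiconvex} if there is $K$ such that, for every $\xi\in\partial D$ and some $|p_\xi|\le K$,
\begin{align*}
\varphi(x)\ge\varphi(\xi)+p_\xi\cdot(x-\xi)-K|x-\xi|^2\quad\text{for all }x\in\partial D.
\end{align*}
Functions in $C^2(\partial D)$ are semiconvex.

\begin{theob}[\cite{Li,LeL}]
Let $\Theta\ge\Theta_0$ and let $\varphi$ be semiconvex. For any $A\in\mathcal A_\Theta$ and $b\in\R^n$, problem \eqref{P} has a unique viscosity solution for all sufficiently large $c$.
\end{theob}

This leaves two things to be decided. The second is raised in the introduction of \cite{LeL}.

\begin{ques}\label{q}
For which $c$ is \eqref{P} solvable? Does the existence theory of \cite{HL2}, which covers all phases, extend to exterior domains?
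\end{ques}

In this paper we answer Question \ref{q}. Recall that an upper semicontinuous function $u$ is a viscosity subsolution of \eqref{sl} if $F(D^2w(x))\ge\Theta$ whenever $w\in C^2$ and $u-w$ has a local maximum at $x$. Supersolutions are defined by reversing the inequalities, and a solution is a continuous function that is both. These words are always meant in the viscosity sense. Replacing $u$ by $-u$ changes the signs of $\Theta,A,b,c,\varphi$ and exchanges subsolutions with supersolutions. Hence the case $\Theta\le-\Theta_0$ needs no separate statement.

\begin{theo}\label{main}
For any $\Theta$, $A\in\mathcal A_\Theta$, $b\in\R^n$ and $\varphi\in C^0(\partial D)$ there are $c_-,c_+\in[-\infty,+\infty]$ such that \eqref{P} has a solution if and only if
\begin{align*}
c_-\le c\le c_+.
\end{align*}
The solution is unique. Moreover:
\begin{enumerate}
\item[(i)] If $\Theta\ge\Theta_0$, then $c_->-\infty$, $c_+=+\infty$, and the solutions are analytic in $\Omega$. If also $\varphi$ is semiconvex, then $c_-$ is finite.
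\item[(ii)] If $|\Theta|<\Theta_0$, then $c_-$ and $c_+$ are both finite, and
\begin{align*}
\Big|c_--\max_{\partial D}\psi\Big|\le C,\qquad \Big|c_+-\min_{\partial D}\psi\Big|\le C,
\end{align*}
where $C$ depends only on $n$, $A$ and $D$.
\end{enumerate}
\end{theo}

Thus for subcritical phases the problem is never solvable for large $|c|$, and it is solvable for no $c$ at all if $\osc\psi>2C$. For a ball with $A$ a multiple of $I$ and $\psi$ constant, we compute $c_\pm$ in Proposition \ref{ball}. For example, if $n=3$, $\Theta=0$, $D=B_1$, $Q=0$ and $\varphi=0$, then \eqref{P} is solvable exactly when
\begin{align}\label{example}
|c|\le\int_0^1\sqrt{\frac{2+q^3}{3q}}\,dq-1\approx0.69.
\end{align}

Theorem 1.1 of \cite{LeL} states the conclusion of Theorem B for all phases. By Theorem \ref{main}, that statement fails for every $\Theta<\Theta_0$. The subsolutions in \cite{LeL} exist for all phases, but Perron's method is applied there with the supersolution $Q+c$, which does not take the boundary values. When $\Theta\ge\Theta_0$, harmonic functions supply the missing barrier on $\partial D$, so Theorem B is not affected.

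We next ask when the interval in (ii) is nonempty. For a quadratic form on a subspace of $\R^n$, let $F$ again denote the sum of the arctangents of its eigenvalues. For $\varphi\in C^2(\partial D)$ define the \emph{boundary phase}
\begin{align*}
\vartheta(\xi)=F\big(A|_{T_\xi}+\nabla^2\psi(\xi)\big),\qquad\xi\in\partial D,
\end{align*}
where $T_\xi$ is the tangent space and $\nabla$ is the covariant derivative of $\partial D$. If $\psi$ is constant, then $|\vartheta-\Theta|<\pi/2$.

\begin{theo}\label{small}
Let $|\Theta|<\Theta_0$ and $\varphi\in C^2(\partial D)$.
\begin{enumerate}
\item[(i)] For any $K,\sigma>0$ there is $\epsilon>0$, depending only on $n,A,D,K,\sigma$, such that if
\begin{align*}
|\nabla\psi|+|\nabla^2\psi|\le K,\qquad|\vartheta-\Theta|\le\frac\pi2-\sigma,\qquad\osc\psi\le\epsilon,
\end{align*}
then \eqref{P} is solvable for all $c\in[\min\psi-\epsilon,\max\psi+\epsilon]$.
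\item[(ii)] If $\vartheta<\Theta-\pi/2$ at a point where $\psi$ attains its maximum, and $\vartheta>\Theta+\pi/2$ at a point where $\psi$ attains its minimum, then \eqref{P} has no solution for any $c$.
\end{enumerate}
\end{theo}

It follows that $\pi/2$ cannot be replaced by a larger number in (i), see Remark \ref{sharp}. Finally, freedom in the choice of the polynomial does not restore solvability.

\begin{theo}\label{generic}
Let $|\Theta|<\Theta_0$. For every $\varphi$ in a dense $G_\delta$ subset of $C^0(\partial D)$, problem \eqref{P} has no solution for any $A\in\mathcal A_\Theta$, $b\in\R^n$ and $c\in\R$.
\end{theo}

These results show that the critical phase, which governs interior regularity, also separates two kinds of behavior in exterior domains. At and above it, \eqref{sl} behaves like the Monge-Amp\`ere equation. Below it, \eqref{sl} behaves like the minimal surface equation. Our models for that case are the catenoid barriers of Finn \cite{Fi}, the nonexistence example of Osserman \cite{O}, the theorem of Williams \cite{Wi} on data of small oscillation, and the bounded families of exterior solutions in \cite{ABR}. For general subcritical data we do not obtain a closed formula for $c_\pm$, and we make no claim of smoothness.

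The key idea comes from \cite{LL}: the supremum of a subsolution over all rotations is radial and satisfies an ordinary differential inequality. In \cite{LL} affine invariance reduces matters to $A=I$. Equation \eqref{sl} has no such invariance, so we take the supremum of $u-Q$ over the rotations of the metric $I+A^2$. These rotations do not preserve the equation. They do preserve its linearization at $A$, and the number of large eigenvalues of each sign, and this is enough. The same metric is used to build subsolutions in \cite{LeL}, where the idea is attributed to Bao and Jiang.

The paper is arranged as follows. Section 2 contains the proofs of the three theorems. Lemma \ref{universal} bounds $u-Q-c$ independently of the boundary data, which gives nonexistence. Lemma \ref{interval} shows that the admissible constants form a closed interval. The convex combinations used for this step in \cite{LL} are not available here, and we use maxima instead. Lemma \ref{finite} provides the remaining bounds on $c_\pm$, and Lemma \ref{gap} gives the local obstruction behind Theorems \ref{small} and \ref{generic}. Section 3 treats other operators and domains. The radial functions used in the proofs are constructed in the Appendix.

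\section{Special Lagrangian equation}

We first fix notation. Let $d$ be the signed distance to $\partial D$, positive in $\Omega$. It is smooth in a neighborhood of $\bar\Omega$, and $D^2d\ge0$ there. Let $\nu$ be its gradient and $T_x=\nu(x)^\perp$. There is $\kappa>0$ such that $D^2d|_{T_x}\ge\kappa I$ where $0\le d\le1$, and
\begin{align}\label{convex}
(x-\xi)\cdot\nu(\xi)\le-\kappa|x-\xi|^2\quad\text{for }\xi\in\partial D,\ x\in\bar D.
\end{align}
Functions on $\partial D$ are extended to be constant along the normals.

The function $F$ is smooth and Lipschitz, and $F(M+N)>F(M)$ if $N\ge0$ and $N\ne0$. By the interlacing of eigenvalues,
\begin{align}\label{interlace}
|F(M)-F(M|_T)|<\frac\pi2\quad\text{for every hyperplane }T.
\end{align}
By \cite[Lemma 1.2]{CNS}, for unit vectors $e$ and uniformly for bounded $M$,
\begin{align}\label{limit}
\lim_{s\to+\infty}F(M+s\,e\otimes e)=F(M|_{e^\perp})+\frac\pi2.
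\end{align}

We use the comparison principle of Harvey and Lawson.

\begin{lemm}[\cite{HL2}]\label{comparison}
Let $U$ be a bounded open set. Let $u$ be a subsolution and $v$ a supersolution of \eqref{sl} in $U$, respectively upper and lower semicontinuous on $\bar U$. If $u\le v$ on $\partial U$, then $u\le v$ in $U$.
\end{lemm}

By adding small constants, the same holds for $U=\Omega$ if in addition $\limsup_{|x|\to\infty}(u-v)\le0$. In particular \eqref{P} has at most one solution.

Put $L=(I+A^2)^{1/2}$. Lemma \ref{barrier} provides a smooth increasing function $W:[0,\infty)\to(-\infty,0)$, depending only on $n$ and $A$, with $W'=1$ on $[0,1]$ and $W(\infty)=0$, that has the following property. For $p>0$ let $W_p(r)=p^2W(r/p)$. Then, for $x\ne z$,
\begin{align}\label{W}
F\big(A-D^2[W_p(|L(x-z)|)]\big)<\Theta<F\big(A+D^2[W_p(|L(x-z)|)]\big).
\end{align}
Note that $W_p'=p$ on $[0,p]$, and that $W_p\to-\infty$ locally uniformly as $p\to\infty$.

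We say that $u$ \emph{has constant} $c$ if $u-Q\to c$ at infinity. We begin with the estimate that gives nonexistence.

\begin{lemm}\label{universal}
Let $\Theta>-\Theta_0$, $z\in\R^n$, $R>0$, and $E=\{|L(x-z)|\ge R\}$. If $u\in C^0(E)$ is a subsolution in the interior of $E$ and has constant $c$, then
\begin{align*}
u-Q\le c+C_0R^2\quad\text{in }E,
\end{align*}
where $C_0$ depends only on $n$ and $A$.
\end{lemm}

\begin{proof}
For $r\ge R$ consider the continuous function
\begin{align*}
m(r)=\max\{(u-Q)(x):|L(x-z)|=r\}.
\end{align*}
Suppose that $w\in C^2$ and that $m-w$ has a local maximum at $r>R$. Then $u-Q-w(|L(\cdot-z)|)$ has a local maximum at some $x$ with $|L(x-z)|=r$. With $e=L(x-z)/r$, it follows that
\begin{align}\label{ode}
F(A+LNL)\ge\Theta,\qquad N=w''(r)\,e\otimes e+\frac{w'(r)}r(I-e\otimes e).
\end{align}

We first extract a first order inequality from \eqref{ode}. Since $\Theta>-\Theta_0$, we can fix $t_0>0$ with
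\begin{align*}
(n-1)\arctan(\|A\|-t_0)+\frac\pi2\le\Theta.
\end{align*}
Suppose $w'(r)\le-t_0r$. For $\zeta$ in the hyperplane $(Le)^\perp$ we have, since $|L\zeta|\ge|\zeta|$,
\begin{align*}
\zeta'(A+LNL)\zeta=\zeta'A\zeta+\frac{w'(r)}r|L\zeta|^2\le(\|A\|-t_0)|\zeta|^2.
\end{align*}
By \eqref{interlace} this contradicts \eqref{ode}, whatever the value of $w''(r)$. Hence $w'(r)>-t_0r$.

It follows that $f=m+t_0r^2/2$ is nondecreasing on $[R,\infty)$. Otherwise $f(r_1)>f(r_2)$ for some $R<r_1<r_2$. For small $s>0$ the function $f-s/(r-R)$ then attains its maximum over $(R,r_2]$ at an interior point. This is impossible, because $s/(r-R)$ has negative derivative.

Now take $p=(t_0+1)R$. Near $r=R$ we have $W_p'=p>t_0r$, so $m+W_p$ is strictly increasing there. By \eqref{W} and \eqref{ode}, $m+W_p$ has no local maximum in $(R,\infty)$. It tends to $c$ at infinity. Therefore $m+W_p\le c$ on $[R,\infty)$, and
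\begin{align*}
m\le c-W_p(0)=c+(t_0+1)^2|W(0)|R^2.
\end{align*}
\end{proof}

Let $\mathcal C_-$ be the set of $c\in\R$ with the following property: for every $\epsilon>0$ there is a subsolution $u\in C^0(\bar\Omega)$ that has constant $c$ and satisfies $|u-\varphi|\le\epsilon$ on $\partial D$. Define $\mathcal C_+$ in the same way with supersolutions, and put
\begin{align*}
c_-=\inf\mathcal C_-,\qquad c_+=\sup\mathcal C_+,
\end{align*}
where $\inf\emptyset=+\infty$ and $\sup\emptyset=-\infty$.

\begin{lemm}\label{interval}
We have $\mathcal C_-=\{c\in\R:c\ge c_-\}$ and $\mathcal C_+=\{c\in\R:c\le c_+\}$. Problem \eqref{P} is solvable if and only if $c\in\mathcal C_-\cap\mathcal C_+$.
\end{lemm}

\begin{proof}
Adding small constants to subsolutions shows that $\mathcal C_-$ is closed. Let $u\in C^0(\bar\Omega)$ be a subsolution with constant $c$, let $c'>c$, and fix $z\in D$. For large $p$, the subsolution
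\begin{align*}
w=Q+c'+W_p(|L(x-z)|)
\end{align*}
lies below $u$ on $\partial D$. Then $\max(u,w)$ is a subsolution with constant $c'$ and the same boundary values as $u$. This proves the assertion on $\mathcal C_-$. The one on $\mathcal C_+$ follows by changing signs.

If \eqref{P} is solvable, then clearly $c\in\mathcal C_-\cap\mathcal C_+$. Conversely, let $c\in\mathcal C_-\cap\mathcal C_+$, and let $\underline u_\epsilon$ and $\overline u_\epsilon$ be the corresponding subsolutions and supersolutions. Let $u$ be the supremum of all subsolutions $v$, upper semicontinuous on $\bar\Omega$, such that $v\le\varphi$ on $\partial D$ and $\limsup_{|x|\to\infty}(v-Q)\le c$. The function $\underline u_\epsilon-\epsilon$ is one of them, and each of them lies below $\overline u_\epsilon+\epsilon$ by comparison. Hence the semicontinuous envelopes of $u$ satisfy
\begin{align*}
\underline u_\epsilon-\epsilon\le u_*\le u^*\le\overline u_\epsilon+\epsilon\quad\text{in }\bar\Omega.
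\end{align*}
As $\epsilon$ is arbitrary, $u_*$ and $u^*$ equal $\varphi$ on $\partial D$ and have constant $c$. By Perron's argument \cite[Lemmas 4.2 and 4.4]{CIL}, $u^*$ is a subsolution and $u_*$ is a supersolution. Comparison gives $u^*\le u_*$, so $u$ solves \eqref{P}.
\end{proof}

Next we construct subsolutions and supersolutions. Part (a) below is also contained in \cite{LeL}, and its boundary barriers go back to \cite{CL}.

\begin{lemm}\label{finite}
{\rm(a)} If $\varphi$ is semiconvex, then $c_-<+\infty$.

{\rm(b)} If $\Theta<\Theta_0$, then $c_-\le\max\psi+C$, where $C$ depends only on $n,A,D$.

{\rm(c)} If $\Theta\ge\Theta_0$, then $c_+=+\infty$.
\end{lemm}

\begin{proof}
Fix $R$ with $\{d\le1\}\subset\{|Lx|<R\}$, and let $S=\{R\le|Lx|\le2R\}$. Suppose that $g\in C^0(\bar\Omega)$, that $Q+g$ is a subsolution, and that $|g|\le K$ on $S$. Put
\begin{align*}
q=\max\{2R,(2K+2)/R\},\qquad k(x)=W_q(|Lx|)-W_q(R)-K-1.
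\end{align*}
Then $k<g$ where $|Lx|=R$, and $k>g$ where $|Lx|=2R$. Let $V$ equal $g$ where $|Lx|\le R$, $\max(g,k)$ on $S$, and $k$ where $|Lx|\ge2R$. Then $Q+V$ is a subsolution, it equals $Q+g$ on $\partial D$, and its constant depends only on $n,A,R,K$. For (a) and (b) it remains to choose $g$.

(a) The function $\psi$ is semiconvex as well; let $K'$ and $p_\xi$ be as in the definition. By \eqref{convex}, the affine function
\begin{align*}
\ell_\xi(x)=\psi(\xi)+\big(p_\xi+K'\kappa^{-1}\nu(\xi)\big)\cdot(x-\xi)
\end{align*}
lies below $\psi$ on $\partial D$ and agrees with it at $\xi$. Take $g=\sup_\xi\ell_\xi$. This function is Lipschitz and equals $\psi$ on $\partial D$. Being a supremum of solutions, $Q+g$ is a subsolution.

(b) We may assume $\max\psi=0$. Since $\Theta<\Theta_0$, there is $p>0$, depending only on $n,A,D$, with
\begin{align*}
(n-1)\arctan(p\kappa-\|A\|)-\frac\pi2\ge\Theta.
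\end{align*}
Given $\epsilon>0$, choose a smooth positive function $f$ on $\R^n$ with $|f+\psi|\le\epsilon$ on $\partial D$. Choose $\Lambda\ge1$ with $3\Lambda\kappa f\ge\|D^2f\|$ where $0\le d\le1$, and put
\begin{align*}
g=pd-f\,\zeta(d),\qquad\zeta(t)=(1-\Lambda t)_+^3.
\end{align*}
Then $g\in C^2(\bar\Omega)$ and $|g-\psi|\le\epsilon$ on $\partial D$. Since $-\zeta'\ge3\Lambda\zeta$, we have, where $d\le1$,
\begin{align*}
D^2g|_{T_x}=\big(p-f\zeta'(d)\big)D^2d|_{T_x}-\zeta(d)D^2f|_{T_x}\ge p\kappa I.
\end{align*}
So $F(A+D^2g)>\Theta$ there, by \eqref{interlace}. Where $d\geq1$, we have $g=pd$ and $D^2g\geq0$. Thus $Q+g$ is a subsolution. On $S$ we have $g=pd$, so the constant of $Q+V$ is independent of $\psi$ and $\epsilon$.

(c) Let $\lambda_1\le\dots\le\lambda_n$ be the eigenvalues of a matrix $M$ with $F(M)\ge\Theta_0$. Then $\arctan\lambda_1+\arctan\lambda_2>0$. Hence $\lambda_1+\lambda_2>0$ and $\tr M>0$. Consequently harmonic functions are supersolutions.

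Let $c>\max\psi$ and let $B$ be a ball containing $\bar D$. Let $H$ be harmonic in $B\setminus\bar D$, with $H=\varphi$ on $\partial D$ and $H=Q+c+1$ on $\partial B$. The function equal to $\min(H,Q+c)$ in $B\setminus D$ and to $Q+c$ outside $B$ is a supersolution. It has boundary values $\varphi$ and constant $c$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
The first assertion is Lemma \ref{interval}, and uniqueness follows from Lemma \ref{comparison}.

Let $\Theta>-\Theta_0$. Apply \eqref{convex} to the uniformly convex domain $LD$. It gives $R$, depending only on $A$ and $D$, such that for each $\xi\in\partial D$ there is $z$ with
\begin{align*}
\bar D\subset\{|L(x-z)|\le R\},\qquad|L(\xi-z)|=R.
\end{align*}
By Lemma \ref{universal}, every $c\in\mathcal C_-$ satisfies $\psi(\xi)\le c+C_0R^2$. Thus
\begin{align}\label{lower}
c_-\ge\max\psi-C_0R^2.
\end{align}
Part (i) follows from \eqref{lower}, Lemma \ref{finite}(a) and (c), and the analyticity of viscosity solutions for $|\Theta|\geq\Theta_0$ \cite{WY}. In part (ii), the estimate for $c_-$ follows from \eqref{lower} and Lemma \ref{finite}(b). The estimate for $c_+$ follows by changing signs.
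\end{proof}

For a ball the argument of Lemma \ref{universal} gives the exact end points. They are attained by the rotationally invariant necks of \cite{HL1}, cut off where they cease to be graphs. The number $h(\Theta)<0$ below is defined in \eqref{h}.

\begin{prop}\label{ball}
Let $D=B_1$, $A=\tan(\Theta/n)I$ and $b=0$. If $\Theta>-\Theta_0$, then $c_-\ge\max\psi+h(\Theta)$. If $\Theta<\Theta_0$, then $c_+\le\min\psi-h(-\Theta)$. Equality holds in each case if $\psi$ is constant.
\end{prop}

\begin{proof}
It suffices to consider $c_-$. Let $\beta(\Theta)$ and $U_\Theta$ be as in Lemma \ref{neck}. Let $u\in C^0(\bar\Omega)$ be a subsolution with constant $c$, and let $m(r)=\max_{|x|=r}u$. At a local maximum $r>1$ of $m-w$ we have
\begin{align*}
\arctan w''+(n-1)\arctan(w'/r)\ge\Theta,
\end{align*}
and hence $w'>r\tan\beta(\Theta)$. As in Lemma \ref{universal}, $m-\frac12r^2\tan\beta(\Theta)$ is nondecreasing.

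Let $-\Theta_0<\Theta'<\Theta$. Then $U_{\Theta'}$ is a strict supersolution of \eqref{sl}, and $U_{\Theta'}'(1)<\tan\beta(\Theta)$. So $m-U_{\Theta'}$ is strictly increasing near $1$ and has no local maximum in $(1,\infty)$. Therefore
\begin{align*}
m(r)-m(1)\ge U_{\Theta'}(r)-U_{\Theta'}(1)\quad\text{for }r>1.
\end{align*}
Letting $\Theta'\to\Theta$ and then $r\to\infty$, we get $c\ge\max_{\partial B_1}(u-Q)+h(\Theta)$. This proves the inequality. If $\psi$ is constant, then $U_\Theta(|x|)+\psi$ solves \eqref{P} with $c=\psi+h(\Theta)$.
\end{proof}

We turn to Theorems \ref{small} and \ref{generic}. The next lemma says that a subsolution cannot reach a sharp maximum of its boundary values unless it rises above that maximum in $\Omega$.

\begin{lemm}\label{gap}
Let $\xi\in\partial D$ and $\chi\in C^2(\partial D\cap B_{\rho_0}(\xi))$. Assume that $\chi\le0=\chi(\xi)$ and
\begin{align*}
F\big(A|_{T_\xi}+\nabla^2\chi(\xi)\big)<\Theta-\frac\pi2.
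\end{align*}
Then there are $\tau>0$ and a neighborhood $\mathcal N$ of $A$ with the following property. If $\tilde A\in\mathcal N$, $v\in C^0(\bar\Omega)$, $\frac12x'\tilde Ax+v$ is a subsolution of \eqref{sl}, and
\begin{align*}
v\le0\ \text{ in }\Omega,\qquad v\le\chi\ \text{ on }\partial D\cap B_{\rho_0}(\xi),
\end{align*}
then $v(\xi)\le-\tau$.
\end{lemm}

\begin{proof}
All balls in this proof are centered at $\xi$. The extension of $\chi$ has a maximum at $\xi$, so $D\chi(\xi)=0$ and $D^2\chi(\xi)\le0$. Also $D^2\chi(\xi)|_{T_\xi}=\nabla^2\chi(\xi)$ and $F(A-\nu\otimes\nu)<\Theta$. We can therefore choose $\gamma>0$, and then $0<\rho<\min(\gamma,\rho_0)$ and $\mathcal N$, such that in $\bar B_\rho$ and for $\tilde A\in\mathcal N$,
\begin{gather}
D^2\chi\le2\gamma I,\label{g1}\\
F\big(\tilde A+2\gamma I+\gamma D^2d-\nu\otimes\nu\big)<\Theta,\label{g2}\\
F\big((\tilde A+D^2\chi+2\gamma I+\gamma D^2d)|_{T_x}\big)<\Theta-\frac\pi2.\label{g3}
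\end{gather}

We first bound the normal slope of $v$ near $\xi$. For $z\in B_\rho$ let
\begin{align*}
q_z(x)=\chi(z)+D\chi(z)\cdot(x-z)+\gamma|x-z|^2.
\end{align*}
By \eqref{g1}, $q_z\ge\chi$ in $\bar B_\rho$. Since $q_\xi=\gamma\rho^2$ on $\partial B_\rho$, there is $\rho_1\in(0,\rho)$ such that $q_z\ge0$ on $\partial B_\rho$ for all $z\in\bar B_{\rho_1}$. For such $z$ put $w_z=q_z+\gamma d-d^2/2$. In $\bar\Omega\cap\bar B_\rho$ we have $0\le d\le\gamma$, so $w_z\ge q_z$ and
\begin{align*}
D^2w_z\le2\gamma I+\gamma D^2d-\nu\otimes\nu.
\end{align*}
Thus $v\le w_z$ on $\partial(\Omega\cap B_\rho)$. By \eqref{g2}, $v-w_z$ has no interior maximum, so $v\le w_z$ throughout. Evaluating at $x=z$ gives
\begin{align}\label{slope}
v\le\chi+\gamma d\quad\text{in }\bar\Omega\cap\bar B_{\rho_1}.
\end{align}

Now for $s>0$ consider
\begin{align*}
w=\chi+\gamma|x-\xi|^2+\gamma d+\frac sd\quad\text{in }\Omega\cap\bar B_{\rho_1}.
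\end{align*}
We have $D^2w|_{T_x}\le(D^2\chi+2\gamma I+\gamma D^2d)|_{T_x}$. By \eqref{g3} and \eqref{interlace}, $F(\tilde A+D^2w)<\Theta$, so $v-w$ has no interior maximum. It tends to $-\infty$ at $\partial D$, and by \eqref{slope} it is at most $-\gamma\rho_1^2$ on $\Omega\cap\partial B_{\rho_1}$. Hence $v-w\le-\gamma\rho_1^2$ in $\Omega\cap B_{\rho_1}$. Letting $s\to0$ and then $x\to\xi$, we obtain the lemma with $\tau=\gamma\rho_1^2$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{small}]
(i) On $\partial D$, the extension of $\psi$ satisfies $D^2\psi|_{T_\xi}=\nabla^2\psi$ and $|D^2\psi|\le C(D,K)$. Let $\pi_D$ be the nearest point projection onto $\partial D$, which is smooth. Differentiating $\psi=\psi\circ\pi_D$ twice shows that
\begin{align*}
|D^2\psi(\xi+t\nu(\xi))-D^2\psi(\xi)|\le C(D,K)\,t\quad\text{for }0\le t\le1.
\end{align*}
By \eqref{limit} there is $\Lambda\ge1$, depending only on $n,A,D,K,\sigma$, such that on $\partial D$
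\begin{align*}
F(A+D^2\psi+\Lambda\nu\otimes\nu)\ge\vartheta+\frac\pi2-\frac\sigma2\ge\Theta+\frac\sigma2.
\end{align*}
For $0<\eta\le1$ let $g=\psi-\eta d+\Lambda d^2/2$ in the layer $0\le d\le\eta/\Lambda$. At $x=\xi+d\,\nu(\xi)$,
\begin{align*}
D^2g(x)=D^2\psi(\xi)+\Lambda\nu\otimes\nu+O(\eta),
\end{align*}
where the error is controlled by $D$ and $K$. Fix $\eta$ so small that $Q+g$ is a subsolution in the layer, and put $\epsilon=\eta^2/(8\Lambda)$ and $c=\min\psi-\epsilon$.

If $\osc\psi\le\epsilon$, then $g=\psi-4\epsilon<c$ where $d=\eta/\Lambda$. Hence the function equal to $Q+\max(g,c)$ in the layer and to $Q+c$ outside it is a subsolution. It has boundary values $\varphi$ and constant $c$. So $c_-\le\min\psi-\epsilon$. Changing signs, and decreasing $\epsilon$ if necessary, we also get $c_+\ge\max\psi+\epsilon$.

(ii) Let $\mu=\max\psi=\psi(\xi)$ with $\vartheta(\xi)<\Theta-\pi/2$, and suppose $\mu\in\mathcal C_-$. For $\epsilon>0$ let $u$ be a subsolution with constant $\mu$ and $|u-\varphi|\le\epsilon$ on $\partial D$. Put $v=u-Q-\mu-\epsilon$. Then $v\le\psi-\mu\le0$ on $\partial D$, $v\le0$ in $\Omega$ by comparison, and $v(\xi)\ge-2\epsilon$. For small $\epsilon$ this contradicts Lemma \ref{gap} with $\chi=\psi-\mu$. Thus $c_->\max\psi$. In the same way $c_+<\min\psi$, and therefore $c_+<c_-$.
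\end{proof}

\begin{rema}\label{sharp}\rm
Let $|\Theta|<\Theta_0$ and let $\sigma>0$ be small. Fix distinct points $\xi_+,\xi_-\in\partial D$. By \eqref{interlace} and subcriticality there are $s_\pm>0$ with
\begin{align*}
F\big(A|_{T_{\xi_\pm}}\mp s_\pm I\big)=\Theta\mp\Big(\frac\pi2+\frac\sigma2\Big).
\end{align*}
Let $k\ge0$ be smooth with compact support in $[0,\infty)$, with $k(r)=r$ near $0$ and $-\delta\le k'\le1$. The function $\omega(y)=\int_{|y|}^\infty k$ on $\R^{n-1}$ satisfies $-I\le D^2\omega\le\delta I$ and $D^2\omega(0)=-I$. Let $\psi_\rho=\pm s_\pm\rho^2\omega(y/\rho)$ in geodesic normal coordinates $y$ at $\xi_\pm$, and let $\psi_\rho=0$ elsewhere.

For $\delta$ small and then $\rho$ small, the boundary phase of $\varphi=Q+\psi_\rho$ satisfies $|\vartheta-\Theta|\le\pi/2+\sigma$. As $\rho\to0$, the functions $\psi_\rho$ stay bounded in $C^2$ and tend to $0$ in $C^1$. By Theorem \ref{small}(ii), none of these data is admissible for any $c$. So the constant $\pi/2$ in Theorem \ref{small}(i) is sharp for every $A$ and $D$.
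\end{rema}

\begin{proof}[Proof of Theorem \ref{generic}]
For $N\in\mathbb N$ let $\mathcal K_N$ be the compact set of pairs $(A,b)\in\mathcal A_\Theta\times\R^n$ with $\|A\|+|b|\le N$. Consider the data $\varphi$ for which \eqref{P} has no solution with $(A,b)\in\mathcal K_N$ and $c\in\R$, and let $\mathcal U_N$ be the interior of this set in $C^0(\partial D)$. By Baire's theorem it suffices to show that $\mathcal U_N$ is dense.

Let $\varphi_0$ be smooth and $\epsilon>0$. Let $\Lambda\ge1$ be a Lipschitz constant for $\varphi_0-Q$ on $\partial D$, for all $(A,b)\in\mathcal K_N$. Choose disjoint finite sets $X^+,X^-\subset\partial D$ such that $d^\pm:=\dist(\cdot,X^\pm)\le\epsilon/(2\Lambda)$ on $\partial D$. Choose $\Lambda_1\ge\Lambda+1$ with $\Lambda_1\dist(X^+,X^-)>\epsilon$, and set
\begin{align*}
\varphi=\varphi_0+(\epsilon-\Lambda_1d^+)_+-(\epsilon-\Lambda_1d^-)_+.
\end{align*}
Then $|\varphi-\varphi_0|\le\epsilon$. We claim that $\varphi\in\mathcal U_N$.

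If not, there are $\varphi_j\to\varphi$ and solutions $u_j$ of \eqref{P} with data $\varphi_j,A_j,b_j,c_j$, where $(A_j,b_j)\to(A,b)$ in $\mathcal K_N$. Let $Q_j$ and $Q$ be the corresponding polynomials, and let $\psi=\varphi-Q$. For each $j$, either $c_j\le\max\psi$ or $c_j\ge\min\psi$. Passing to a subsequence and changing signs if necessary, we may assume $c_j\le\mu:=\max\psi$.

Let $\xi$ maximize $\varphi_0-Q$ over $X^+$. On $\partial D$,
\begin{align*}
\psi\le(\varphi_0-Q)(\xi)+\Lambda d^++(\epsilon-\Lambda_1d^+)_+\le\psi(\xi)-\min\{d^+,\epsilon/2\}.
\end{align*}
So $\psi(\xi)=\mu$, and $\psi-\mu\le-|x-\xi|$ near $\xi$. Since $\Theta>-\Theta_0$, there is $K$ with $F(A|_{T_\xi}-2KI)<\Theta-\pi/2$. Put $\chi=-K|x-\xi|^2$, and choose $\rho_0$ so that $\psi-\mu\le\chi$ on $\partial D\cap B_{\rho_0}(\xi)$.

Let $\epsilon_j=\max_{\partial D}|\varphi_j-Q_j-\psi|$, which tends to $0$, and let $v_j=u_j-Q_j-\mu-\epsilon_j$. Then $v_j\le\psi-\mu\le0$ on $\partial D$, $v_j\le0$ in $\Omega$ by comparison, and $v_j(\xi)\ge-2\epsilon_j$. For large $j$ this contradicts Lemma \ref{gap} with $\tilde A=A_j$.
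\end{proof}

\section{Further discussions}

Lemmas \ref{universal} and \ref{interval} use little about $F$ and nothing about the shape of $D$. Let $G$ be a continuous function of symmetric matrices such that $G(M+N)>G(M)$ whenever $N\ge0$ and $N\ne0$. Assume that $G(A)=0$, that $G$ is $C^2$ near $A$, and that $DG(A)$ is positive definite. No concavity or rotational symmetry is required. For symmetric equations with convex level sets, the interval property below was proved in \cite[Section 3]{LL}.

\begin{theo}\label{general}
Let $D$ be any bounded domain in $\R^n$, $n\ge3$, let $\Omega=\R^n\setminus\bar D$, and let $\varphi\in C^0(\partial\Omega)$. Let $J$ be the set of $c$ for which $G(D^2u)=0$ has a solution $u\in C^0(\bar\Omega)$ with boundary values $\varphi$ and constant $c$. Then $J$ is a closed interval, possibly empty.

Suppose moreover that there is $t>0$ such that
\begin{align*}
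M|_T\le-tI\ \Longrightarrow\ G(M)<0,\qquad M|_T\ge tI\ \Longrightarrow\ G(M)>0
\end{align*}
for every hyperplane $T$. Then $J$ is compact, of length at most $C(\operatorname{diam}D)^2$, where $C$ depends only on $n,G,A$.
\end{theo}

\begin{proof}
The set $\{G\ge0\}$ is a Dirichlet set in the sense of \cite{HL2}, with interior $\{G>0\}$. So Lemma \ref{comparison} holds for $G$. With $L=DG(A)^{-1/2}$ we have $G(A+LNL)=\tr N+O(|N|^2)$. The proofs of Lemmas \ref{barrier} and \ref{interval} then apply unchanged, with $\partial\Omega$ in place of $\partial D$. This gives the first assertion.

Under the additional hypothesis, the proof of Lemma \ref{universal} applies to both $u$ and $-u$, with $t_0=(t+\|A\|)\|L^{-1}\|^2$. Fix $z\in D$, and let $\xi$ maximize $|L(x-z)|$ over $\bar D$, with maximum $R$. Then $\xi\in\partial\Omega$, and $|(\varphi-Q)(\xi)-c|\le C_0R^2$ for all $c\in J$.
\end{proof}

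In particular, for subcritical phases of \eqref{sl} no bounded obstacle admits solutions for large $|c|$. The same is true for the deformed Hermitian Yang-Mills equation
\begin{align*}
\sum_{j=1}^m\arctan\lambda_j(u_{k\bar l})=\Theta\quad\text{in }\mathbb C^m\setminus\bar D,\qquad|\Theta|<(m-2)\frac\pi2.
\end{align*}
Indeed, every real hyperplane contains a complex one, so the Hermitian form of \eqref{interlace} verifies the additional hypothesis.

\begin{rema}\rm
Every solution of \eqref{P} satisfies $u=Q+c+O(|x|^{2-n})$, which is the condition at infinity used in \cite{LeL}. To see this, let $y=Lx$, $r=|y|$ and
\begin{align*}
k=2(R/r)^{n-2}-(R/r)^{n-3/2},\qquad r\ge R.
\end{align*}
Then $\Delta_yk<0$ and $|D_y^2k|^2\le CR^{-2}|\Delta_yk|$. By \eqref{taylor} below, $Q+c+k$ is a supersolution and $Q+c-k$ is a subsolution for large $R$. Also $|u-Q-c|\le1=k$ on $\{r=R\}$ for large $R$. Comparison gives $|u-Q-c|\le k$ for $r\geq R$.
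\end{rema}

\section{Appendix}

Here we construct the two families of radial functions used in Section 2.

\begin{lemm}\label{barrier}
Let $n\ge3$ and $A\in\mathcal A_\Theta$. There is a smooth increasing function $W:[0,\infty)\to(-\infty,0)$ with $W'=1$ on $[0,1]$ and $W(\infty)=0$, such that \eqref{W} holds for all $p>0$.
\end{lemm}

\begin{proof}
Since $DF(A)=(I+A^2)^{-1}=L^{-2}$, we have
\begin{align}\label{taylor}
F(A+LNL)=\Theta+\tr N+O(|N|^2).
\end{align}
Consider the matrices
\begin{align*}
N=t(I-e\otimes e)-\eta t\,e\otimes e,\qquad|e|=1,\quad t>0,\quad0\le\eta\le\tfrac32.
\end{align*}
They satisfy $\tr N\ge t/2$. By \eqref{taylor} there is $\delta\in(0,1]$ such that
\begin{align}\label{two}
F(A-LNL)<\Theta<F(A+LNL)
\end{align}
whenever $t\le\delta$. If $\eta=0$, then \eqref{two} holds for all $t>0$ by monotonicity.

Choose a smooth function $\eta:[0,\infty)\to[0,3/2]$ that vanishes on $[0,1/\delta]$ and equals $3/2$ near infinity. Define $W$ by
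\begin{align*}
W'(r)=\exp\Big(-\int_0^r\frac{\eta(s)}s\,ds\Big),\qquad W(\infty)=0.
\end{align*}
This is possible because $W'=O(r^{-3/2})$. The Hessian of $W(|y|)$ at $|y|=r>0$ is a matrix $N$ as above, with $t=W'(r)/r\le1/r$ and $\eta=\eta(r)$. Either $\eta(r)=0$ or $t\le\delta$, so \eqref{two} holds. Finally, the Hessian of $W_p(|L(x-z)|)$ is $LNL$, with $N$ evaluated at $y=L(x-z)/p$.
\end{proof}

The second family comes from the $SO(n)$-invariant special Lagrangian submanifolds of \cite{HL1}. For $-\Theta_0<\Theta<n\pi/2$ let
\begin{align*}
\beta=\beta(\Theta)=\frac{\Theta-\pi/2}{n-1}\in\Big(-\frac\pi2,\frac\Theta n\Big),\qquad a=\tan\frac\Theta n.
\end{align*}

\begin{lemm}\label{neck}
For each $r\ge1$ there is a unique $\phi(r)\in[\beta,\Theta/n)$ with
\begin{align}\label{phi}
r^n\sin(\Theta-n\phi)=\cos^n\phi\,\cos^{1-n}\beta.
\end{align}
The function $U_\Theta(r)=a/2+\int_1^rs\tan\phi(s)\,ds$ belongs to $C^1[1,\infty)\cap C^\infty(1,\infty)$, and $U_\Theta(r)$ depends continuously on $\Theta$. Moreover $U_\Theta'(1)=\tan\beta$, the function $U_\Theta(|x|)$ solves \eqref{sl} for $|x|>1$, and
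\begin{align}\label{h}
h(\Theta):=\lim_{r\to\infty}\Big(U_\Theta(r)-\frac a2r^2\Big)=\int_1^\infty s\big(\tan\phi(s)-a\big)\,ds
\end{align}
is finite and negative.
\end{lemm}

\begin{proof}
For $\beta<\phi<\Theta/n$ we have
\begin{align*}
0<\Theta-n\phi<\frac\pi2-\beta<\pi,\qquad\frac\Theta n<\Theta-(n-1)\phi<\frac\pi2.
\end{align*}
So \eqref{phi} defines $r$ as a function of $\phi$, with $r(\beta)=1$, $r\to\infty$ as $\phi\to\Theta/n$, and
\begin{align*}
\frac{d\log r}{d\phi}=\frac{\cos(\Theta-(n-1)\phi)}{\sin(\Theta-n\phi)\cos\phi}>0.
\end{align*}
This gives the existence and regularity of $\phi(r)$. The continuity of $U_\Theta(r)$ in $\Theta$ follows from the implicit function theorem and dominated convergence. By \eqref{phi}, $0<\Theta/n-\phi(r)=O(r^{-n})$, so $h(\Theta)$ is finite and negative.

Equation \eqref{phi} says that $\operatorname{Im}\big(e^{-i\Theta}(r+iU_\Theta')^n\big)$ is constant. Differentiating in $r$, we find
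\begin{align*}
\arctan U_\Theta''\equiv\Theta-(n-1)\phi\pmod\pi.
\end{align*}
Both sides lie in $(-\pi/2,\pi/2)$, so they are equal. Since $\phi=\arctan(U_\Theta'/r)$, this is \eqref{sl}.
\end{proof}

For $n=3$ and $\Theta=0$, the function $q=-U_0'\in(0,1]$ satisfies $3r^2q-q^3=2$. Hence $-h(0)=\int_0^1(r(q)-1)\,dq$, and Proposition \ref{ball} gives \eqref{example}.

\end{document}
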